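# A short computer-free proof of the Postnikov–Stanley conjecture on Linial arrangements

Claude

*Autonomous unpublished manuscript*

**Abstract.** Postnikov and Stanley conjectured that the zeros of the characteristic polynomial of a Linial arrangement lie on a vertical line. Tamura completed the proof by a reduction theorem followed by computer calculations. We give a short proof of the reduction theorem and of the whole conjecture, for all irreducible root systems and all parameters. The main point is that the shift operators in the problem narrow the strip containing the zeros, by a classical lemma of de Bruijn. A rough bound therefore replaces the computation of zeros.

## 1. Results and previous work

Let $\Phi$ be an irreducible reduced crystallographic root system of rank $\ell$, viewed as a set of linear forms on a real vector space $V$. Fix positive roots $\Phi^+$ and simple roots $\alpha_1,\dots,\alpha_\ell$. Write the highest root as $\tilde\alpha=\sum_{i\ge1}c_i\alpha_i$ and put $c_0=1$. The integers $c_0,\dots,c_\ell$ are the *marks*. Set
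$$h=\sum_{i=0}^\ell c_i,\qquad \sigma=\sum_{i=0}^\ell c_i^2,\qquad \rho=\operatorname{lcm}(c_0,\dots,c_\ell).$$
Thus $h$ is the Coxeter number.

| $\Phi$ | marks | $h$ | $\sigma$ |
|---|---|---|---|
| $A_\ell$ | $1,\dots,1$ | $\ell+1$ | $\ell+1$ |
| $B_\ell,C_\ell$ | $1,1,2,\dots,2$ | $2\ell$ | $4\ell-2$ |
| $D_\ell$ | $1,1,1,1,2,\dots,2$ | $2\ell-2$ | $4\ell-8$ |
| $G_2$ | $1,2,3$ | 6 | 14 |
| $F_4$ | $1,2,2,3,4$ | 12 | 34 |
| $E_6$ | $1,1,1,2,2,2,3$ | 12 | 24 |
| $E_7$ | $1,1,2,2,2,3,3,4$ | 18 | 48 |
| $E_8$ | $1,2,2,3,3,4,4,5,6$ | 30 | 120 |

Let $\mathcal A^{[a,b]}$ be the arrangement of hyperplanes $\alpha(x)=j$, where $\alpha\in\Phi^+$ and $j$ is an integer with $a\le j\le b$. The Linial arrangement is $\mathcal A^{[1,n]}$. The following is Conjecture 9.14 of [PS].

**Theorem A.** *For all integers $n,k\ge0$, every zero of the characteristic polynomial $\chi(\mathcal A^{[1-k,n+k]},t)$ has real part $(n+2k)h/2$.*

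We also prove Tamura's formulas, which need some notation. Throughout, $N=n+1$. Let
$$Z=\{x\in V:\alpha(x)\in\mathbb Z\text{ for all }\alpha\in\Phi\}.$$
Write $\chi_N$ for the characteristic polynomial of $\mathcal A^{[1,N-1]}$ and $Q_N$ for its characteristic quasi-polynomial [KTT]. For large $q$, the value $Q_N(q)$ counts the points of $Z/qZ$ that lie on none of the hyperplanes reduced modulo $q$. Let $Q_{N,r}$ be the constituent of $Q_N$ on the residue class of $r$.

Put $Sf(t)=f(t-1)$ and $[m]_z=1+z+\dots+z^{m-1}$. For $m\mid N$, define
$$T_N=\prod_{i=0}^\ell\frac{[N]_{S^{c_i}}}{N},\qquad T_{N,m}=\prod_{i=0}^\ell\frac{[N/m]_{S^{mc_i}}}{N/m}.$$
Then $T_N=T_{N,m}T_m$. Finally, define $L$ and $R_\Phi$ by
$$\sum_{q\ge0}L(q)z^q=\prod_{i=0}^\ell\frac1{1-z^{c_i}},\qquad R_\Phi(z)=\prod_{i=0}^\ell(1-z^{c_i})\sum_{j\ge1}j^\ell z^j .$$
Here $L$ is the Ehrhart quasi-polynomial of the closed fundamental alcove. It has period $\rho$, and we denote its constituents by $L_s$. The series $R_\Phi$ is the generalized Eulerian polynomial, in the product form of [LP, Theorem 10.1].

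**Theorem B** ([T, Theorems 3.1, 3.4, 3.6, 3.9]). *Let $g=\gcd(N,\rho)$, and let $d$ be the product of the distinct primes dividing $g$.*

1. *$Q_N$ has period $g$, and $Q_N=T_{N,g}Q_g$. In particular, $Q_N=T_Nt^\ell$ if $g=1$.*
2. *$\chi_N=T_{N,d}\,\chi_d$.*
3. *$Q_{N,r}=R_\Phi(S^N)\widetilde L_r$, where $\widetilde L_r$ is the mean of the polynomials $L_s$ over the classes $s \bmod \rho$ with $s\equiv r\pmod g$.*

**Previous proofs.** Theorem A was proved in type $A$ by Postnikov and Stanley [PS]. Athanasiadis [A] proved it in all classical types, using a separate enumeration for each. Yoshinaga [Y1, Y2] proved the formula $Q_N=R_\Phi(S^N)L$ and the reduction to $k=0$. He also settled the exceptional types when $N$ is large or is divisible by every prime dividing $\rho$.

Tamura [T] proved Theorem B from Yoshinaga's formula, using congruences for Eulerian polynomials, a partial fraction decomposition of $L$, and a calculus of averaged quasi-polynomials. He then completed Theorem A by computing sixteen characteristic polynomials, with coefficients of up to 22 digits, and locating their zeros by computer. I know of no complete proof other than this combination of papers.

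**What is new.** The theorems are known; the contribution is the proof.

- One sum over roots of unity gives Theorem B. It also gives a closed formula $\chi_N=T_NK_d$, where $K_d$ is $t^\ell$ plus at most four explicit corrections.
- Earlier proofs use the fact that $T_N$ keeps zeros on a line. We use the stronger fact that it reduces the squared half-width of a strip of zeros by $n\sigma/4$. The triangle inequality then handles nearly all the exceptional cases.

No characteristic polynomial has to be expanded, and the classical types need no separate enumeration. The proof is not case-free: Section 5 uses the table of marks and some arithmetic that can be done by hand.

Apart from that table and standard facts about alcoves [H, Chapter 4], we quote only the finite field method [A, Theorem 2.1]:

> **(FF)** For an arrangement $\mathcal A$ given by integer equations, there is an integer $m_0\ge1$ such that, for all large $q$ coprime to $m_0$, its complement modulo $q$ has $\chi(\mathcal A,q)$ points.

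## 2. Counting points

Fix $n,k\ge0$. For $q\ge1$, call $x\in Z$ *good* if
$$\alpha(x)\notin[1-k,n+k]+q\mathbb Z\qquad\text{for all }\alpha\in\Phi^+.$$
Let $M(q)$ be the number of good classes in $Z/qZ$, and put $P_N(z)=\prod_{i=0}^\ell[N]_{z^{c_i}}$.

**Proposition 1.** $\displaystyle\sum_{q\ge1}M(q)z^q=z^{kh}P_N(z)\sum_{j\ge1}j^\ell z^{Nj}.$

The proof is a condensed form of Yoshinaga's partition into half-open alcoves [Y1]. Comparing with the empty arrangement is also his idea [Y2]. For type $A$, compare [A, Proposition 3.1].

*Proof.* An *affine root* is a function $\gamma=\alpha+j$ with $\alpha\in\Phi$ and $j\in\mathbb Z$. Call it *rising* if $\alpha\in\Phi^+$, and write $\gamma(x,q)=\alpha(x)+jq$. The walls of any alcove $A$ are given by affine roots $\beta_0,\dots,\beta_\ell$, positive on $A$, such that:

**(a)** every affine root positive on $A$ is a nonnegative integer combination of the $\beta_i$;

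**(b)** $\sum c_i\beta_i=1$, and $x\mapsto(\beta_i(x,q))_i$ is a bijection from $Z$ onto $\{y\in\mathbb Z^{\ell+1}:\sum c_iy_i=q\}$.

For the fundamental alcove, take $\beta_0=1-\tilde\alpha$ and $\beta_i=\alpha_i$. The affine Weyl group carries these properties to all other alcoves. At least one $\beta_i$ is rising, because $\sum c_i\beta_i$ has linear part zero.

Put $b(\gamma)=k+N$ if $\gamma$ is rising, and $b(\gamma)=k$ otherwise. Consider the condition
$$\gamma(x,q)\ge b(\gamma)\quad\text{for every affine root }\gamma\text{ positive on }A.\tag{$*$}$$
A point $x$ is good exactly when every rising $\gamma$ satisfies $\gamma(x,q)\ge k+N$ or $-\gamma(x,q)\ge k$. So $(*)$ implies that $x$ is good. It also implies that a rising $\gamma$ is positive on $A$ if and only if $\gamma(x,q)>0$.

Exactly one alcove has this last property: the one containing $x/q-\varepsilon v$, where $v$ lies in the open dominant chamber and $\varepsilon>0$ is small. If $x$ is good, this alcove satisfies $(*)$. Thus good points correspond bijectively to pairs $(x,A)$ satisfying $(*)$.

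By (a), it is enough to impose $(*)$ on the $\beta_i$, since the expansion of a rising root must involve a rising $\beta_i$.

The lattice $Z$ acts on the pairs by $(x,A)\mapsto(x+q\lambda,A+\lambda)$. Its action on alcoves is free and has finitely many orbits. Choose one alcove from each orbit. By (b), $M(q)$ is the sum over these alcoves of the number of integer solutions of
$$\sum c_iy_i=q,\qquad y_i\ge b(\beta_i).$$
Let $w(A)\ge1$ be the sum of the $c_i$ with $\beta_i$ rising, and put $R(z)=\sum_Az^{w(A)}$. Then
$$\sum_{q\ge1}M(q)z^q=\frac{z^{kh}R(z^N)}{\prod_i(1-z^{c_i})}.\tag{1}$$
For $n=k=0$ every point is good, so $M(q)=q^\ell$. Hence $R=R_\Phi$. Substituting this into (1) proves the proposition. ∎

## 3. A closed formula, and the proof of Theorem B

For a root of unity $\zeta$, define the polynomial
$$F_\zeta(t)=\Bigg(\prod_{i:\ \zeta^{c_i}\ne1}\frac{1-S^{c_i}}{1-\zeta^{c_i}S^{c_i}}\Bigg)t^\ell .$$
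Each denominator preserves degrees, so it is invertible on $\mathbb C[t]$. Each numerator lowers degrees by one. There are $\ell+1$ marks, so **$F_\zeta=0$ unless the order of $\zeta$ divides a mark.**

Write $P_N(z)=\sum_sp_sz^s$. Taking the coefficient of $z^q$ in Proposition 1, with $k=0$ and $q$ large, gives
$$Q_{N,r}(t)=N^{-\ell}\sum_{s\equiv r\ (\mathrm{mod}\ N)}p_s(t-s)^\ell=N^{-\ell-1}\sum_{\zeta^N=1}\zeta^{-r}P_N(\zeta S)\,t^\ell.\tag{2}$$
If $\zeta^N=1$ and $\zeta^c\neq1$, then
$$[N]_{\zeta^cS^c}=[N]_{S^c}\,\frac{1-S^c}{1-\zeta^cS^c}.$$
Hence $N^{-\ell-1}P_N(\zeta S)t^\ell=T_NF_\zeta$. This vanishes unless $\zeta^\rho=1$, so
$$Q_{N,r}=T_N\sum_{\zeta^g=1}\zeta^{-r}F_\zeta.\tag{3}$$

*Proof of Theorem B(1).* The right side of (3) depends only on $r$ modulo $g$. Comparing (3) for $N$ and for $g$ gives $Q_{N,r}=T_{N,g}Q_{g,r}$. All shifts in $T_{N,g}$ are by multiples of $g$, so $Q_N=T_{N,g}Q_g$. ∎

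*Proof of Theorem B(2).* A residue class coprime to $g$ contains infinitely many positive integers coprime to any given $m_0$. So (FF) gives
$$Q_{N,r}=\chi_N\qquad\text{whenever }\gcd(r,g)=1.\tag{4}$$
Average (3) over these classes $r$. If $\zeta$ has order $m$, the mean of $\zeta^{-r}$ is $\mu(m)/\varphi(m)$, because the primitive $m$-th roots of unity sum to $\mu(m)$. Let $W_m$ be the mean of $F_\zeta$ over the primitive $m$-th roots of unity. Then $W_1=t^\ell$, and
$$\boxed{\ \chi_N=T_NK_d,\qquad K_d=\sum_{m\mid d}\mu(m)W_m.\ }\tag{5}$$
Comparing (5) for $N$ and for $d$ gives $\chi_N=T_{N,d}\chi_d$. ∎

*Proof of Theorem B(3).* Write $R_\Phi(z)=\sum_jR_jz^j$. By (1),
$$Q_{N,s}(t)=\sum_jR_jL_{s-Nj}(t-Nj).$$
Average over the classes $s\bmod\rho$ with $s\equiv r\pmod g$. The left side is always $Q_{N,r}$. Since $g\mid N$, the index $s-Nj$ runs through the same classes as $s$. So the right side becomes $R_\Phi(S^N)\widetilde L_r$. ∎

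We can now remove the parameter $k$. By the table, every prime dividing $\rho$ divides $h$, so $1-kh$ is coprime to $g$. Apply (FF) with $q\equiv1\pmod g$. Proposition 1 and (4) give
$$\chi(\mathcal A^{[1-k,n+k]},t)=Q_{N,1-kh}(t-kh)=\chi_N(t-kh).$$
It remains to show that the zeros of $\chi_N$ have real part $nh/2$.

## 4. Narrowing the strip

Say that a nonconstant complex polynomial lies in $\mathcal Z(a,b)$ if its multiset of zeros is symmetric about the line $\operatorname{Re}t=a$ and is contained in the strip $(\operatorname{Re}t-a)^2\le b$.

The following lemma is due to de Bruijn [dB]. Its case $b=0$ is the one used in [PS, Lemma 9.13] and in the later papers on the conjecture.

**Lemma 2.** *Let $f\in\mathcal Z(a,b)$, let $c$ be a positive integer, and let $|\xi|=1$ with $\xi\ne1$. Then*
$$(1-\xi S^c)f\in\mathcal Z\Big(a+\frac c2,\ \max\Big\{b-\frac{c^2}4,\,0\Big\}\Big).$$

*Proof.* We may assume that $a=0$ and $f$ is monic. Put $\lambda=c/2$ and $G(t)=f(t+\lambda)-\xi f(t-\lambda)$. Then $(1-\xi S^c)f(t)=G(t-\lambda)$ and $\deg G=\deg f$.

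The symmetry of the zeros of $f$ means that $\overline{f(-\bar t)}=\pm f(t)$. Hence $\overline{G(-\bar t)}=\mp\bar\xi\,G(t)$, and the zeros of $G$ are symmetric about the imaginary axis.

It remains to show that $G(t)\ne0$ when $x=\operatorname{Re}t$ satisfies $x>0$ and $x^2>b-\lambda^2$. By symmetry, $f^2$ is the product of the polynomials $p(t)=(t-\mathrm iv)^2-u^2$ over the zeros $u+\mathrm iv$ of $f$. Since $u^2\le b$, each of them satisfies
$$|p(t+\lambda)|^2-|p(t-\lambda)|^2=8\lambda x\big(|t-\mathrm iv|^2+\lambda^2-u^2\big)>0.$$
Therefore $|f(t+\lambda)|>|f(t-\lambda)|$, and $G(t)\neq0$. ∎

The operator $[N]_{S^c}$ is the product of the $n$ operators $1-\xi S^c$ with $\xi^N=1$ and $\xi\ne1$. Applying Lemma 2 to every factor of $T_N$ in (5) gives the criterion
$$K_d\in\mathcal Z(0,\,n\sigma/4)\quad\Longrightarrow\quad\chi_N\in\mathcal Z(nh/2,\,0).\tag{6}$$

## 5. Proof of Theorem A

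Recall that $d$ is a squarefree divisor of both $N$ and $\rho$. If $d=1$, then $K_d=t^\ell$, and (6) applies.

### The case $d=2$

By (2) and (4), $\chi_2=2^{-\ell}U(S)t^\ell$, where $U$ is the odd part of the polynomial $\prod_i(1+z^{c_i})$. Thus $U$ is $\prod_{c_i\text{ even}}(1+z^{c_i})$ times the odd part of $\prod_{c_i\text{ odd}}(1+z^{c_i})$. The latter is as follows.

| $\Phi$ | odd marks | odd part |
|---|---|---|
| $B_\ell,C_\ell$ | $1,1$ | $2z$ |
| $G_2,F_4$ | $1,3$ | $z(1+z^2)$ |
| $D_\ell$ | $1,1,1,1$ | $4z(1+z^2)$ |
| $E_6$ | $1,1,1,3$ | $z(3+2z^2+3z^4)$ |
| $E_7$ | $1,1,3,3$ | $2z(1+z^2)(1+z^4)$ |
| $E_8$ | $1,3,3,5$ | $z(1+z^2)^2(1+z^6)$ |

In each case $U(z)/z$ has degree $h-2$, and all its zeros lie on the unit circle and differ from $1$. Since $St^\ell\in\mathcal Z(1,0)$, Lemma 2 gives $\chi_2\in\mathcal Z(h/2,0)$.

The operator $T_{N,2}$ has $N/2-1$ factors of the form $1-\xi S^{2c_i}$ for each $i$. By Lemma 2 again, the zeros of $\chi_N=T_{N,2}\chi_2$ have real part $h/2+(N/2-1)h=nh/2$.

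This completes the proof for the classical types, where $\rho\le2$.

### The case $d\ge3$

Now $\Phi$ is exceptional. The only corrections that can occur in (5) are $W_2$ and $W_3$, together with $W_5$ and $W_6$ for $E_8$.

**The corrections.** Write $S=e^{-D}$ with $D=d/dt$. Each factor in the definition of $F_\zeta$ is then
$$\frac{1-e^{-u}}{1-\xi e^{-u}}=\frac{u}{1-\xi}+O(u^2),\qquad u=c_iD,\quad \xi=\zeta^{c_i},$$
and powers of $D$ above $D^\ell$ can be discarded. We need more terms only for $\xi=-1$ and $\xi=\omega^{\pm1}$, where $\omega=e^{2\pi\mathrm i/3}$:
$$\frac{1-e^{-u}}{1+e^{-u}}=\frac u2\Big(1-\frac{u^2}{12}+\frac{u^4}{120}+O(u^6)\Big),$$
$$\frac{1-e^{-u}}{1-\omega^{\pm1}e^{-u}}=\frac{u}{1-\omega^{\pm1}}\exp\Big(\mp\frac{\mathrm iu}{2\sqrt3}-\frac{u^2}8+O(u^3)\Big).$$

In each type, equally many marks are congruent to $1$ and to $-1$ modulo $3$. Each such pair contributes $(1-\omega)(1-\omega^{-1})=3$ to the denominator. The exponential matters only for $E_7$ and $E_8$. There its linear terms cancel, because $1+1+4=2+2+2$ and $1+4+4=2+2+5$. Multiplying the series gives:

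| $\Phi$ | $W_2$ | $W_3$ |
|---|---|---|
| $G_2$ | $\frac34D^2t^2=\frac32$ | $\frac23D^2t^2=\frac43$ |
| $F_4$ | $\frac34(D^2-\frac56D^4)t^4=9t^2-15$ | $\frac{16}9D^4t^4=\frac{128}3$ |
| $E_6$ | $\frac3{16}(D^4-D^6)t^6=\frac{135}2(t^2-2)$ | $\frac8{27}D^6t^6=\frac{640}3$ |
| $E_7$ | $\frac9{16}(D^4-\frac53D^6)t^7=\frac{945}2(t^3-10t)$ | $\frac{32}{27}D^6t^7=\frac{17920}3t$ |
| $E_8$ | $\frac{45}{16}(D^4-\frac{11}3D^6+\frac{3799}{360}D^8)t^8=4725(t^4-44t^2+\frac{3799}{15})$ | $\frac{320}{27}(D^6-\frac{33}4D^8)t^8=\frac{716800}3(t^2-\frac{33}2)$ |

For $E_8$ and $\zeta$ of order $5$ or $6$, there are eight factors. So $F_\zeta$ is the constant $8!\prod_{\zeta^{c_i}\ne1} c_i/(1-\zeta^{c_i})$, which gives
$$W_5=8!\cdot\frac{3456}{25},\qquad W_6=8!\cdot\frac{2880}{36}.$$

**A rough bound.** All these polynomials are real and have the same parity as $t^\ell$. Hence the zeros of $K_d$ are symmetric about the imaginary axis. For $|t|^2\ge\sigma$, the triangle inequality gives the following upper bounds for $|W_m(t)/t^\ell|$.

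| | $G_2$ | $F_4$ | $E_6$ | $E_7$ | $E_8$ |
|---|---|---|---|---|---|
| $m=2$ | 0.11 | 0.28 | 0.13 | 0.25 | 0.46 |
| $m=3$ | 0.10 | 0.04 | 0.02 | 0.06 | 0.16 |
| $m=5$ | 0 | 0 | 0 | 0 | 0.03 |
| $m=6$ | 0 | 0 | 0 | 0 | 0.02 |

Every column sums to less than $1$. Therefore
$$\text{every zero of }K_d\text{ satisfies }|t|^2<\sigma.\tag{7}$$

**If $d\ge5$,** then $n\ge4$, so $\sigma\le n\sigma/4$. The result follows from (6) and (7).

**If $d=3$,** then $n\ge2$. By (6), it suffices to show that the zeros of $K_3=t^\ell-W_3$ satisfy $(\operatorname{Re}t)^2\le\sigma/2$. For $G_2,F_4,E_6,E_7$, the nonzero zeros satisfy, respectively,
$$t^2=\tfrac43<7,\qquad t^4=\tfrac{128}3<17^2,\qquad t^6=\tfrac{640}3<12^3,\qquad t^6=\tfrac{17920}3<24^3.$$
In each case $|t|^2<\sigma/2$.

For $E_8$, we have $\sigma/2=60$ and $K_3(t)=p(t^2)$, where
$$p(u)=u^4-\tfrac{716800}{3}\big(u-\tfrac{33}2\big).$$
This polynomial is convex on $\mathbb R$, with $p(0)>0$, $p(30)<0$ and $p(60)>0$. So it has exactly two real zeros, both simple and in $(0,60)$. For these, $(\operatorname{Re}t)^2=t^2<60$.

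The other two zeros of $p$ are complex conjugates. They have negative real part, because the four zeros sum to $0$. For these, (7) gives
$$(\operatorname{Re}t)^2=\tfrac12\big(|t|^2+\operatorname{Re}(t^2)\big)<60.$$
This completes the proof of Theorem A. ∎

**Example.** For $F_4$ and $n=2$, formula (5) gives
$$\chi_3=T_3\big(t^4-\tfrac{128}3\big)=(t-12)^4+136(t-12)^2+1252.$$
This equals $t^4-48t^3+1000t^2-10176t+41572$, in agreement with the table in [T].
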